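\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Level Sets and Embedding Theorems]{Level Sets, Balayage and the Carleson Embedding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the reproducing kernel thesis for the Carleson embedding, in the quantitative form due to Petermichl, Treil and Wick. In the disc the proof consists of integrating a product of two Poisson kernels and completing a square. It lowers the constant from $2e$ to $e$, and $e$ is best possible. In the unit ball of $\C^n$ the same argument lowers the constant from $e(2n)!/(n!)^2$ to $2^{n-1}e$.
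\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Carleson's Embedding Theorem \cite{Car} describes the measures $\mu$ on the unit disc $\D$ for which the Hardy space $H^2(\D)$ is contained in $L^2(\mu)$. In the form known as the reproducing kernel thesis, it says that the embedding is bounded as soon as it is bounded on the normalized kernels
$$
k_\la(z):=\frac{(1-|\la|^2)^{1/2}}{1-\overline\la z}.
$$
Petermichl, Treil and Wick \cite[Theorem 0.2]{PTW} showed that testing only the kernels with $\la\in\supp\mu$ costs at most a factor $2e$, and they conjectured that $2e$ is sharp. The purpose of this note is to give a simpler proof of their theorem. The proof also halves the constant.

\begin{thm}
\label{disc}
Let $\mu$ be a non-negative Borel measure on $\D$ such that
$$
A:=\sup_{\la\in\supp\mu}\int_\D|k_\la|^2\,d\mu<\infty .
$$
Then every $f\in H^2(\D)$ satisfies
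$$
\int_\D|f|^2\,d\mu\le eA\,\|f\|^2_{H^2(\D)} .
$$
\end{thm}

Many proofs of the embedding theorem are available. The real variable proof uses a covering lemma and Marcinkiewicz interpolation \cite{Hor}. Vinogradov's proof, presented in Nikolskii's books, uses a boundedness test for integral operators and gives the constants $32$ \cite[p.~151]{Nik86} and $16$ \cite[p.~105]{Nik02}. The proof in \cite{PTW} attaches a subharmonic potential $\varphi$ to $\mu$ and applies Green's formula to $e^\varphi|f|^2$. This gives an embedding for an auxiliary measure, which is then compared with $\mu$ by a conformal change of variables. Treil \cite{Tre} later obtained $4e$ through Hankel operators. The constant $2e$ also comes out of Jones's interpolation formula \cite{Jon,NOS}, where one orders the points by their distance to the boundary and builds an analytic damping factor for each of them. More recently, the constant $e$ was obtained for dyadic and stochastic models in \cite{FP,DFKMP}, and shown to be sharp in the dyadic one. The hypothesis in those two results is a packing condition rather than the kernel test.

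The proof below needs no potential, Green's formula, damping factor or maximal function. The hypothesis bounds the $L^2$ norm of the balayage of any restriction of $\mu$. We restrict $\mu$ to the set where $\log|f|^2>t$, complete a square, and integrate in $t$.

The argument carries over to the unit ball $\B_n\subset\C^n$, where
$$
k_\la(z):=\frac{(1-|\la|^2)^{n/2}}{(1-\langle z,\la\rangle)^n}.
$$
The only change is that Fourier series are replaced by spherical harmonics.

\begin{thm}
\label{ball}
Let $\mu$ be a non-negative Borel measure on $\B_n$ such that
$$
A:=\sup_{\la\in\supp\mu}\int_{\B_n}|k_\la|^2\,d\mu<\infty .
$$
Then every $f\in H^2(\B_n)$ satisfies
$$
\int_{\B_n}|f|^2\,d\mu\le 2^{n-1}eA\,\|f\|^2_{H^2(\B_n)} .
$$
\end{thm}

Since $(2n)!/(n!)^2\ge 2^n$, this contains \cite[Theorem 0.3]{PTW}, where the constant is $e(2n)!/(n!)^2$.

\begin{rem}
The ingredients have precedents. The kernel estimate \eqref{kernel} is classical, and its half-plane version is the source of the factor $2$ in \cite{NOS}. Balayages of restrictions of a Carleson measure were studied by Pott and Volberg \cite{PV}, and bounds like \eqref{energy} are called restricted energy conditions in \cite{AHMV}. Passing from level sets to a strong inequality by truncation is an idea of Maz'ya \cite{Maz}, and integrating a bound for $(x-t)_+$ in $t$ is familiar from the Garsia--Neveu lemma of martingale theory. What appears to be new is their combination in \eqref{level}, together with the estimate for the ball in Lemma \ref{bal-ball}.
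\end{rem}

The two theorems are proved in Sections \ref{s-disc} and \ref{s-ball}. The remaining sections, on sharpness and on interpolation, are not used in the proofs.

We write $x_+:=\max(x,0)$. The normalized Lebesgue measures on $\T=\partial\D$ and $\Sp=\partial\B_n$ are denoted by $m$ and $\sigma$. The Hardy spaces are the closures of the analytic polynomials in $L^2(m)$ and $L^2(\sigma)$. We always assume $\mu\ne0$. Then $A>0$, and $\mu$ is finite because each $|k_\la|$ is bounded away from zero.

\section{The Embedding Theorem in the Disc}
\label{s-disc}

\subsection{The Balayage Lemma}
Let $P_z(\zeta):=|k_z(\zeta)|^2$, $\zeta\in\T$, be the Poisson kernel. For a Borel set $E\subset\D$, the balayage of $\mu|_E$ is the function
$$
S_E(\zeta):=\int_E P_z(\zeta)\,d\mu(z),\qquad \zeta\in\T .
$$

\begin{lm}
\label{bal-disc}
Under the hypothesis of Theorem \ref{disc},
\begin{equation}
\label{energy}
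\int_\T S_E^2\,dm\le 2A\,\mu(E)=2A\int_\T S_E\,dm .
\end{equation}
\end{lm}

\begin{proof}
The equality holds because $\int_\T P_z\,dm=1$. Parseval's identity for the series $P_z(\zeta)=1+2\operatorname{Re}\sum_{j\ge1}(z\overline\zeta)^j$ gives
\begin{equation}
\label{kernel}
\int_\T P_zP_w\,dm=\frac{1-|z|^2|w|^2}{|1-z\overline w|^2}\le |k_z(w)|^2+|k_w(z)|^2 ,
\end{equation}
since $1-ab\le(1-a)+(1-b)$ for $a,b\in[0,1]$. Integrate over $E\times E$ with respect to $\mu\times\mu$. Each of the two terms on the right contributes at most $A\mu(E)$.
\end{proof}

\subsection{Level Sets and the Proof of Theorem \ref{disc}}
\label{s-level}
Rescale $\mu$ so that $A=1$. Convergence in $H^2$ implies pointwise convergence, so by Fatou's lemma we may assume that $f$ is a non-zero polynomial. The function $u:=\log|f|^2$ is then bounded above, and by subharmonicity
\begin{equation}
\label{submean}
u(z)\le\int_\T uP_z\,dm,\qquad z\in\D .
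\end{equation}
Fix $t\in\R$ and let $E:=\{z\in\D: u(z)>t\}$. Then
\begin{equation}
\label{level}
\begin{aligned}
\int_\D(u-t)_+\,d\mu=\int_E(u-t)\,d\mu
&\le\int_\T(u-t)S_E\,dm\\
&\le\int_\T\Bigl[(u+1-t)S_E-\tfrac12S_E^2\Bigr]dm\\
&\le\frac12\int_\T(u+1-t)_+^2\,dm .
\end{aligned}
\end{equation}
The first inequality is \eqref{submean} with Fubini's theorem, and the second is \eqref{energy}. The third holds because $xs-\frac12s^2\le\frac12x_+^2$ for $s\ge0$.

Multiply \eqref{level} by $e^t$ and integrate over $t\in\R$. Since
$$
\int_\R(x-t)_+\,e^t\,dt=\frac12\int_\R(x-t)_+^2\,e^t\,dt=e^x ,
$$
the result is
$$
\int_\D|f|^2\,d\mu=\int_\D e^u\,d\mu\le\int_\T e^{u+1}\,dm=e\,\|f\|^2_{H^2(\D)} .
$$
This proves Theorem \ref{disc}. \hfill\qed

\begin{rem}
\label{Hp}
With $u=p\log|f|$ the same lines give $\int_\D|f|^p\,d\mu\le eA\|f\|_{H^p}^p$ for every $0<p<\infty$.
\end{rem}

\section{The Embedding Theorem in the Ball}
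\label{s-ball}

\subsection{The Balayage Lemma in the Ball}
Now $P_z(\zeta):=|k_z(\zeta)|^2$, $\zeta\in\Sp$, is the Poisson--Szeg\H{o} kernel. It has integral $1$, and we define $S_E$ as before.

We use the classical counterpart of the Fourier series of the Poisson kernel. The space $L^2(\sigma)$ has an orthonormal basis $\{Y\}$ of harmonic polynomials, each homogeneous of some degree $p$ in $z$ and $q$ in $\overline z$ \cite[Section 12.2]{Rud}. Folland's formula \cite{Fol} states that
\begin{equation}
\label{folland}
\int_\Sp YP_z\,d\sigma=F_Y(|z|^2)\,Y(z),\qquad
F_Y(s):=\frac{{}_2F_1(p,q;p+q+n;s)}{{}_2F_1(p,q;p+q+n;1)} .
\end{equation}
Its short derivation is recalled in Remark \ref{derive}. All we need to know about $F_Y$ is that it is an average of powers:
\begin{equation}
\label{average}
F_Y(s)=\sum_{j\ge0}c_j(Y)s^j,\qquad c_j(Y)\ge0,\qquad \sum_{j\ge0}c_j(Y)=1 .
\end{equation}

\begin{lm}
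\label{bal-ball}
Under the hypothesis of Theorem \ref{ball}, every Borel set $E\subset\B_n$ satisfies
$$
\int_\Sp S_E^2\,d\sigma\le 2^nA\,\mu(E)=2^nA\int_\Sp S_E\,d\sigma .
$$
\end{lm}

\begin{proof}
By monotone convergence we may assume that $E\subset r\B_n$ with $r<1$. Formula \eqref{folland} says that $P_z(\zeta)=\sum_YF_Y(|z|^2)Y(z)\overline{Y(\zeta)}$. The series converges absolutely and uniformly for $|z|\le r$. Indeed, $0\le F_Y\le1$, and the sum of $|Y(\zeta)|^2$ over the basis elements of total degree $d$ equals their number, which grows polynomially in $d$. Replacing $(z,\zeta)$ by $(|w|z,w/|w|)$ and using homogeneity, we get
$$
\sum_YF_Y(|z|^2|w|^2)\,Y(z)\overline{Y(w)}=\frac{(1-|z|^2|w|^2)^n}{|1-\langle z,w\rangle|^{2n}}
$$
(for $w=0$ both sides equal $1$). By Parseval's identity, and then Cauchy--Schwarz with the weights \eqref{average},
\begin{align*}
\int_\Sp S_E^2\,d\sigma
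&=\sum_Y\Bigl|\sum_jc_j(Y)\int_E|z|^{2j}Y(z)\,d\mu(z)\Bigr|^2\\
&\le\sum_Y\sum_jc_j(Y)\Bigl|\int_E|z|^{2j}Y(z)\,d\mu(z)\Bigr|^2\\
&=\int_E\int_E\frac{(1-|z|^2|w|^2)^n}{|1-\langle z,w\rangle|^{2n}}\,d\mu(z)\,d\mu(w).
\end{align*}
For $a,b\in[0,1]$ we have $(1-ab)^n\le2^{n-1}\bigl[(1-a)^n+(1-b)^n\bigr]$. So the last integrand is at most $2^{n-1}\bigl(|k_z(w)|^2+|k_w(z)|^2\bigr)$, and the integral is at most $2^nA\mu(E)$.
\end{proof}

\begin{rem}
\label{derive}
The left side of \eqref{folland} is the unique solution of the Dirichlet problem with boundary values $Y$ for the operator $\sum_{a,b}(\delta_{ab}-z_a\overline z_b)\partial_a\overline\partial_b$, see \cite[Chapters 3 and 4]{Rud}. This operator sends $|z|^{2j}Y$ to
$$
j(j+p+q+n-1)|z|^{2j-2}Y-(j+p)(j+q)|z|^{2j}Y .
$$
Hence it annihilates $\sum_jc_j|z|^{2j}Y$ when
$$
c_{j+1}=\frac{(j+p)(j+q)}{(j+1)(j+p+q+n)}\,c_j .
$$
For $c_0>0$ these numbers are non-negative and $O(j^{-n-1})$. Normalizing their sum to be $1$ gives \eqref{folland} and \eqref{average}.
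\end{rem}

\subsection{Level Sets and the Proof of Theorem \ref{ball}}
Rescale $\mu$ so that $2^{n-1}A=1$. Lemma \ref{bal-ball} then reads $\frac12\int_\Sp S_E^2\,d\sigma\le\int_\Sp S_E\,d\sigma$. As before, let $f$ be a non-zero polynomial and $u:=\log|f|^2$. An automorphism $b_z$ of $\B_n$ with $b_z(0)=z$ carries $\sigma$ to $P_z\,d\sigma$ \cite[Section 3.3]{Rud}, and $u\circ b_z=\log|f\circ b_z|^2$ is subharmonic. Therefore
$$
u(z)\le\int_\Sp u\circ b_z\,d\sigma=\int_\Sp uP_z\,d\sigma .
$$
These are the two facts used in \eqref{level}, so
$$
\int_{\B_n}(u-t)_+\,d\mu\le\frac12\int_\Sp(u+1-t)_+^2\,d\sigma,\qquad t\in\R .
$$
Integration against $e^t\,dt$ gives $\int_{\B_n}|f|^2\,d\mu\le e\|f\|^2_{H^2(\B_n)}$, which proves Theorem \ref{ball}. \hfill\qed

\section{Sharpness of the Constants}

Let $\mu$ be the normalized surface measure on the sphere $|z|=r$. Then $A=(1-r^2)^n/(1-r^4)^n=(1+r^2)^{-n}$. Taking $f=1$ and $r\to1$ shows that no constant below $2^n$ can replace $2^{n-1}e$ in Theorem \ref{ball}. So that theorem is sharp up to the factor $e/2$ in every dimension. In the disc nothing is lost.

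\begin{prop}
The constant $e$ in Theorem \ref{disc} cannot be lowered.
\end{prop}

\begin{proof}
We adapt the standard extremal martingale for Doob's inequality, placing its steps on widely separated scales. Fix $\eps\in(0,1)$, an integer $N\ge1$ and $\eta>0$, and put $q:=1-\eps$. We construct finite unions of arcs $\T=E_0\supset\dots\supset E_N$ and radii $0<r_0<\dots<r_{N-1}<1$. Write
$$
h_i:=\sum_{j<i}\bigl(q^{-1}\one_{E_{j+1}}-\one_{E_j}\bigr),
$$
so that $h_i=i\eps/q$ on $E_i$, and let $P[h]$ denote the Poisson integral of $h$.

Given $E_0,\dots,E_i$ and the earlier radii, take $r_i$ so close to $1$ that
\begin{itemize}
\item[(a)] $|k_\la(z)|^2\le\eta$ whenever $|\la|=r_i$ and $|z|=r_j$ with $j<i$;
\item[(b)] the mean of $P[h_i](r_i\zeta)$ over $\zeta\in E_i$ is at least $i\eps/q-\eta$.
\end{itemize}
By uniform continuity, we can cut the arcs of $E_i$ into finitely many arcs $I$ so short that
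\begin{itemize}
\item[(c)] for $|\la|=r_i$ and $0\le r\le1$, the function $\zeta\mapsto|k_\la(r\zeta)|^2$ oscillates by at most $\eta$ on each $I$.
\end{itemize}
Form $E_{i+1}$ by keeping a subarc of relative length $q$ from each $I$. Then $m(I\cap E_j)=q^{j-i}m(I)$ for every arc $I$ of step $i$ and every $j\ge i$. Define $\mu$ by
$$
\int_\D g\,d\mu:=\eps\sum_{j<N}\int_{E_j}g(r_j\zeta)\,dm(\zeta).
$$

Let $|\la|=r_i$. For $j\ge i$, property (c) gives
$$
\int_{E_j}|k_\la(r_j\zeta)|^2\,dm(\zeta)\le q^{j-i}\int_\T|k_\la(r_j\zeta)|^2\,dm(\zeta)+\eta\le q^{j-i}+\eta .
$$
For $j<i$ the left side is at most $\eta$ by (a). Summing in $j$, we get $A\le1+N\eta$.

Let $f$ be the outer function with $\log|f|^2=P[h_N]$. Put $\rho:=qe^{\eps/q}$ and $L:=\eps\sum_{i<N}\rho^i$. The set $E_i\setminus E_{i+1}$ has measure $\eps q^i$, and $h_N=i\eps/q-1$ on it. Hence
$$
\|f\|^2_{H^2(\D)}=L/e+\rho^N .
$$
The function $h_N-h_i$ vanishes off $E_i$, has mean zero on each arc of step $i$, and has $L^1$ norm at most $2N$. By (c) with $r=1$, we have $|P[h_N-h_i]|\le2N\eta$ on the circle of radius $r_i$. Now (b) and Jensen's inequality give
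$$
\int_\D|f|^2\,d\mu\ge\eps\sum_{i<N}q^ie^{i\eps/q-(2N+1)\eta}=Le^{-(2N+1)\eta}.
$$
Letting $\eta\to0$, we see that any admissible constant is at least $L/(L/e+\rho^N)$. Finally, take $N=\lfloor\eps^{-3/2}\rfloor$ and let $\eps\to0$. Since $\log\rho=O(\eps^2)$, we have $\rho^i\to1$ uniformly for $i\le N$. So $L\to\infty$, and the lower bound tends to $e$.
\end{proof}

\section{An application to the constant of interpolation}

Suppose that the points $\la_j\in\D$ satisfy Carleson's condition
$$
\delta:=\inf_i\prod_{j\ne i}\rho_{ij}>0,\qquad \rho_{ij}:=\left|\frac{\la_i-\la_j}{1-\overline{\la_j}\la_i}\right| .
$$
Havin \cite[Appendix I]{Koo} showed that any data $|a_j|\le1$ can be interpolated at these points by a function of $H^\infty$ norm at most $2e\delta^{-1}(1+2\log\delta^{-1})$. Other proofs of this bound are in \cite{NOS,PTW}. Our estimate removes the leading factor $2$.

By normal families it is enough to consider finitely many points. Let $B$ be their Blaschke product, and let $\mu$ have mass $1-|\la_j|^2$ at $\la_j$. Since $1-x\le\log(1/x)$,
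$$
\int_\D|k_{\la_i}|^2\,d\mu=1+\sum_{j\ne i}(1-\rho_{ij}^2)\le1+2\log\delta^{-1}.
$$
By the usual duality argument \cite[Chapter VII]{Gar}, the least norm of an interpolating function equals
$$
\sup_{\|g\|_{H^1}\le1}\Bigl|\sum_j\frac{a_j\,g(\la_j)}{B'(\la_j)}\Bigr| .
$$
As $(1-|\la_j|^2)|B'(\la_j)|\ge\delta$, the sum has modulus at most $\delta^{-1}\int_\D|g|\,d\mu$. Remark \ref{Hp} with $p=1$ therefore bounds the least norm by
$$
e\,\delta^{-1}\bigl(1+2\log\delta^{-1}\bigr).
$$

\end{document}
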